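\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\kk{{\bar{k}}}
\DeclareMathOperator{\Np}{Np}
\DeclareMathOperator{\Hp}{Hp}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[A short proof of Rybakov's theorem]
{A short proof of Rybakov's theorem\\ on groups of points on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an isogeny class of abelian varieties over a finite field
whose Weil polynomial has no multiple roots. Rybakov described the
groups of rational points in such a class by comparing Newton and
Hodge polygons. We give a short proof of his theorem. A variety with
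a prescribed group is obtained as a single quotient by an explicit
finite subgroup, built from one torsion point.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a finite field, and let $A$ be a $g$-dimensional abelian
variety over $k$ with Weil polynomial $f_A$. The order of the group
$A(k)$ is an isogeny invariant, but its structure is not. The groups
that occur for elliptic curves were found by Tsfasman~\cite{Ts},
R\"uck~\cite{Ru} and Voloch~\cite{Vo}. Rybakov~\cite{Ry10} found them
in every dimension when $f_A$ has no multiple roots or, equivalently,
when the endomorphism algebra of $A$ is commutative. This note
simplifies the proof of his result.

We write $G_\ell$ for the $\ell$-primary part of an abelian group
$G$, and $\Np_\ell$ for the $\ell$-adic Newton polygon, which is
recalled in Section~3.

\begin{deff}
Let $G=\bigoplus_{i=1}^{2g}\ZZ/n_i\ZZ$ be a finite group, where
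$n_{2g}\mid\dots\mid n_2\mid n_1$. The {\it Hodge polygon}
$\Hp_\ell(G_\ell)$ is the convex broken line through the points
$(i,\ord_\ell(n_{i+1}\cdots n_{2g}))$, $0\leq i\leq 2g$.
\end{deff}

As in~\cite{Ry10}, a condition on $\Hp_\ell(G_\ell)$ includes the
requirement that $G_\ell$ be generated by $2g$ elements.

\begin{thm}[Rybakov]\label{main}
Assume that $f_A$ has no multiple roots. For an abelian group $G$ of
order $f_A(1)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $G\cong B(k)$ for some abelian variety $B$ that is
$k$-isogenous to $A$;
\item[(ii)] for every prime $\ell$, the polygon $\Np_\ell(f_A(1-t))$
lies on or above $\Hp_\ell(G_\ell)$.
\end{enumerate}
\end{thm}

For example, if $f_A=t^2-bt+q$, then (ii) says that $n_2$ divides
$b-2$. This is the known criterion for elliptic curves with
$b^2\neq 4q$.

The only earlier proof we know is that of~\cite{Ry10}; the later
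papers \cite{Ry15,DGS,Ko,MS} quote the theorem from there. That proof
identifies $A(k)_\ell$ with a cokernel and deduces (ii) from a quoted
inequality between Newton and Hodge polygons. For the converse it
constructs an $\ell$-adic lattice for each $\ell$, shows that
invariant sublattices are Tate modules of isogenous varieties, and
composes one isogeny for each prime. At the characteristic it also
uses a factorization of $f_A$ and the connected--\'etale decomposition
of finite group schemes.

We carry out the construction inside the group $A(\kk)$, for all
primes at once. If a finite Frobenius-stable subgroup $H$ contains
$A(k)$, and $F$ is the Frobenius, then $A/(1-F)H$ has group of points
$H/(1-F)H$. Condition (ii) lets us write down generators of a suitable
$H$. There is no lattice to realize, no basis to verify, no chain of
isogenies and no non-reduced group scheme. Tate modules are used only
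to choose one point (Lemma~\ref{point}) and to prove (ii) directly
from one determinant (Proposition~\ref{nec}).

Several ideas come from earlier work. Our generators, like Rybakov's
basis, are modelled on a rescaled basis for a companion matrix; he
rescales truncations of the characteristic polynomial, and we rescale
monomials. The device of mapping $G$ onto a cokernel and comparing
orders is his. A related existence theorem for reductive groups is
\cite[Proposition~3.1.6]{Chi}. The form~(\ref{div}) of condition (ii)
is used in~\cite{Ry10} and is written out for surfaces in~\cite{DGS}.
Proposition~\ref{nec} is the usual estimate of minors behind the
Newton--Hodge inequality (see \cite[Chapter~4]{Ke}), arranged as an
inclusion of Fitting ideals. Lemma~\ref{point} is an easy relative of
the results of Lenstra~\cite{Le} and Springer~\cite{Sp} on the module
$A(\kk)$.

\section{Preliminaries}
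Let $p$ be the characteristic of $k$, let $\kk$ be an algebraic
closure, and let $F$ be the Frobenius endomorphism of $A$. The Weil
polynomial $f_A\in\ZZ[t]$ is the characteristic polynomial of $F$ on
the Tate module $T_\ell=\varprojlim A(\kk)[\ell^m]$ for any
$\ell\neq p$. It is an isogeny invariant. We define $T_p$ by the same
formula, and put $V_\ell=T_\ell\otimes\QQ_\ell$ and
$$d=2g,\qquad E=1-F,\qquad f(t)=f_A(1-t)=\sum_{i=0}^d a_it^i,
\qquad N=f_A(1).$$
Thus $a_0=N$ and $a_d=1$. We use the following textbook facts
(see~\cite{Mu}), all of which underlie~\cite{Ry10} as well.

\begin{enumerate}
\item[(A)] The group $A(\kk)$ is divisible and torsion, and $f(E)=0$.
The kernel of $E$ on $A(\kk)$ is $A(k)$, and it has order $N$.
\item[(B)] For a finite $F$-stable subgroup $C\subset A(\kk)$ there is
a $k$-isogeny $A\to A/C$ that identifies $(A/C)(\kk)$ with $A(\kk)/C$,
compatibly with Frobenius.
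\item[(C)] For every prime $\ell$, the $\ZZ_\ell$-module $T_\ell$ is
free of rank at most $d$, and $A(\kk)_\ell=V_\ell/T_\ell$. The
polynomial $\chi_\ell(t)=\det(t-E\mid T_\ell)$ divides $f$ in
$\ZZ_\ell[t]$.
\end{enumerate}
For $\ell\neq p$ we have $\chi_\ell=f$ by definition; for $\ell=p$
see~\cite{De} or Remark~\ref{atp} below. Since $f(0)\neq0$, the
operator $E$ is invertible on $V_\ell$, and its kernel on
$V_\ell/T_\ell$ is
\begin{equation}\label{ker}
A(k)_\ell=E^{-1}T_\ell/T_\ell.
\end{equation}
In particular, $A(k)$ is generated by $d$ elements.

The hypothesis of Theorem~\ref{main} enters through the next lemma.

\begin{lemma}\label{point}
If $f_A$ has no multiple roots, then $A(k)\subset\ZZ[F]Q$ for some
point $Q\in A(\kk)$.
\end{lemma}
\begin{proof}
Let $\ell$ divide $N$. By (C), the eigenvalues of $F$ on $V_\ell$ are
distinct, so $F$ has a cyclic vector $v$. Then $\ZZ_\ell[F]v$ is a
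lattice in $V_\ell$, and after dividing $v$ by a power of $\ell$ we
may assume that it contains $E^{-1}T_\ell$. By~(\ref{ker}), the image
$Q_\ell$ of $v$ in $V_\ell/T_\ell$ satisfies
$A(k)_\ell\subset\ZZ[F]Q_\ell$. Take $Q=\sum_{\ell\mid N}Q_\ell$. The
summands have coprime orders, so each of them is a multiple of $Q$.
\end{proof}

\section{The groups of points}
Let $G=\bigoplus_{i=1}^d\ZZ/n_i\ZZ$ be a group of order $N$, where
$n_d\mid\dots\mid n_1$. Put
$$N_i=n_{i+1}\cdots n_d,$$
so that $N_0=N=a_0$ and $N_d=1=a_d$. The {\it Newton polygon}
$\Np_\ell(f)$ is the lower boundary of the convex hull of the points
$(i,\ord_\ell a_i)$ with $a_i\neq0$. It lies on or above the convex
polygon $\Hp_\ell(G_\ell)$ exactly when all these points do. Hence
condition (ii) says that
\begin{equation}\label{div}
N_i\ \text{ divides }\ a_i\qquad\text{for }0\leq i\leq d.
\end{equation}

\begin{prop}\label{nec}
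The group $G=A(k)$ satisfies $(\ref{div})$.
\end{prop}
\begin{proof}
Fix a prime $\ell$. By~(\ref{ker}) and the elementary divisor theorem,
$T_\ell$ has a basis $x_1,\dots,x_r$ with $x_j/n_j\in E^{-1}T_\ell$,
and $n_{r+1},\dots,n_d$ are units in $\ZZ_\ell$. Thus
$Ex_j\in n_jT_\ell$, so the $j$-th column of the matrix of $t-E$ has
its entries in the ideal $(t,n_j)$ of $\ZZ_\ell[t]$. Therefore the
determinant $\chi_\ell$, and with it its multiple $f$, lies in
$$\prod_{j=1}^r(t,n_j)=\prod_{j=1}^d(t,n_j)
=(N_0,\,N_1t,\,\dots,\,N_dt^d).$$
Since $N_i$ divides $N_0,\dots,N_i$, it divides the coefficient of
$t^i$ in every element of this ideal. So $N_i$ divides $a_i$ in
$\ZZ_\ell$ for all $\ell$.
\end{proof}

\begin{prop}\label{suf}
Suppose that $A(k)\subset\ZZ[F]Q$ for some $Q\in A(\kk)$, and that $G$
satisfies $(\ref{div})$. Then $G\cong B(k)$ for a variety $B$ that is
$k$-isogenous to~$A$.
\end{prop}
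\begin{proof}
Choose $P\in A(\kk)$ with $NP=Q$, and let $H$ be the finite group
generated by the points
$$P_i=N_iE^iP,\qquad 0\leq i\leq d.$$
The equation $f(E)P=0$ reads
$$P_0+\frac{a_1}{N_1}P_1+\dots+\frac{a_{d-1}}{N_{d-1}}P_{d-1}+P_d=0,$$
and its coefficients are integers by~(\ref{div}). So $H$ is generated
by $P_0,\dots,P_{d-1}$, and also by $P_1,\dots,P_d$. Moreover,
$$EP_{i-1}=n_iP_i\qquad\text{for }1\leq i\leq d.$$
The first set of generators now shows that $EH\subset H$, and the
second shows that $H/EH$ is a quotient of $G$.

The group $H$ is $F$-stable and contains $P_0=Q$, so it contains
$A(k)=\ker E$. Hence $H/EH$ has order $|\ker E|=N=|G|$, and therefore
$H/EH\cong G$.

Let $B=A/EH$. The image in $B$ of a point $x\in A(\kk)$ is rational
exactly when $Ex\in EH$, that is, when $x\in H+\ker E=H$. Thus
$B(k)=H/EH\cong G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (i) holds, then $f_B=f_A$, and Proposition~\ref{nec} applied to $B$
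gives (ii). If (ii) holds, then Lemma~\ref{point} and
Proposition~\ref{suf} give (i).
\end{proof}

\begin{rem}\label{atp}
The standard divisibility $\chi_p\mid f$ in (C) is usually derived
from the theory of $p$-divisible groups. For Theorem~\ref{main} that
theory can be avoided by a variant of Weil's classical argument with
degrees. Let $\alpha_1,\dots,\alpha_d\in\overline{\QQ}_p$ be the roots
of $f$, assumed distinct, and let $r=\deg\chi_p$. For $h\in\ZZ[t]$ the
degree of $h(E)$ is $\prod_jh(\alpha_j)$. If it is nonzero, it is
divisible by the order of the kernel of $h(E)$ on $V_p/T_p$. Hence
$$\prod\nolimits_j|h(\alpha_j)|_p\leq|\det(h(E)\mid T_p)|_p,$$
and by continuity this holds for all $h\in\ZZ_p[t]$. Take
$h=\chi_p+p^m$ with $m$ large. The right side is $p^{-mr}$. The left
side is $cp^{-ms}$, where $c>0$ is independent of $m$, and $s$ is the
number of $\alpha_j$ that are roots of $\chi_p$. So $s\geq r$, and
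$\chi_p$ divides $f$.
\end{rem}

\section{Noncommutative endomorphism algebras}
Theorem~\ref{main} can fail when $f_A$ has multiple roots. Rybakov's
example is $f_A=(t-3)^2$ over $\FF_9$, where $\ZZ/4\ZZ$ satisfies (ii)
but does not occur. Neither of our propositions assumes anything about
the roots, and they show that the cyclic group always detects such a
failure.

\begin{corollary}
Let $A$ be any abelian variety over $k$. Conditions {\rm(i)} and
{\rm(ii)} are equivalent for all abelian groups of order $f_A(1)$ if
and only if some variety $k$-isogenous to $A$ has a cyclic group of
points.
\end{corollary}
\begin{proof}
The cyclic group of order $N$ satisfies~(\ref{div}), because for it
$N_1=\dots=N_d=1$. So it occurs if (ii) implies (i). Conversely, we
may assume that $A(k)$ is cyclic. Then Proposition~\ref{suf}, with $Q$
a generator of $A(k)$, shows that (ii) implies (i). The other
implication is Proposition~\ref{nec}.
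\end{proof}

\end{document}
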